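\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\Sp}{\mathbb S}
\newcommand{\OO}{\mathcal O}
\newcommand{\ff}{\mathbf f}
\newcommand{\gb}{\mathbf g}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\tr}{tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\begin{document}
\title{Global rigidity of hypersurface embeddings\\ into the five-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

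\begin{abstract}
We determine the strictly pseudoconvex CR three-manifolds which have two CR immersions into $\Sp^5$ that do not differ by an automorphism of $\Sp^5$. Apart from the spherical ones, they are tubes attached to real curves of genus two or to their degenerations, and an explicit family of quadric sections. A nonspherical germ has zero, one, two or a continuum of immersions up to congruence. For both hyperquadrics in $\C^3$, an immersion of a nonspherical hypersurface is rigid unless its image lies in a quadric or a quartic surface.
\end{abstract}
\maketitle
\pagestyle{plain}

\section{Introduction}

Let $M$ be a connected, smooth, strictly pseudoconvex CR manifold of dimension three, for instance a hypersurface in $\C^2$. Let $\HH\subset\PP^3$ be the null set of a Hermitian form of signature $(3,1)$ or $(2,2)$. In the first case $\HH$ is the sphere $\Sp^5$. By an \emph{immersion} we mean a smooth CR immersion $M\to\HH$ which is transversal to the complex tangent spaces of $\HH$. Every nonconstant smooth CR map $M\to\Sp^5$ is of this kind. Two immersions are \emph{congruent} if they differ by a projective automorphism of $\HH$. An immersion is \emph{rigid} if all immersions of $M$ into $\HH$ are congruent to it.

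Webster \cite{We} proved that immersions of strictly pseudoconvex hypersurfaces of $\C^N$ into the sphere of $\C^{N+1}$ are rigid for $N\geq4$. Ebenfelt, Huang and Zaitsev \cite{EHZ} extended this to higher codimension, and Ebenfelt and Minor \cite{EM} showed that for $N=3$ there are at most two congruence classes. These results rest on the Gauss equation for the Chern--Moser curvature tensor, which gives no information when $N=2$.

For $N=2$ and a spherical source, the maps were classified by Faran \cite{Fa} for $\Sp^5$ and by Lebl \cite{Le} for the other hyperquadric. For a general source, della Sala, Lamel and Reiter \cite{dSLR} proved that a generic embedding into $\HH$ is \emph{locally} rigid, that is, isolated modulo the isotropy groups of source and target. Their method does not identify the exceptional embeddings, and it does not compare embeddings which are far apart. In \cite{dSLR2} they characterized local rigidity of finitely nondegenerate maps by higher order infinitesimal conditions. Porter \cite{Po} applied moving frames to CR three-manifolds in $\HH$ and computed the homogeneous ones.

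In this paper we solve the global rigidity problem for $\Sp^5$. Our first result holds for both hyperquadrics and needs no genericity or finite nondegeneracy assumption.

\begin{theorem}\label{thm:degree}
Suppose that $M$ is not spherical, and let $f\colon M\to\HH$ be an immersion which is not rigid. Then $M$ and $f$ are real-analytic, and $f(M)$ lies in an irreducible algebraic surface of degree two or four.
\end{theorem}

For the sphere we find all the exceptions. Given a real polynomial $P$ which is positive on $\R$, consider the tube
\[
M_P=\{(z,w)\in\C^2:\re w=\varphi(\re z)\},\qquad \varphi''=\sqrt{P(\varphi')}.
\]

\begin{theorem}\label{thm:main}
Suppose that $M$ is not spherical and has two non-congruent immersions into $\Sp^5$. Then an open subset of $M$ is CR equivalent to an open subset of one of the following:
\begin{itemize}
\item[(a)] a tube $M_P$, where $P$ is positive on $\R$, has degree $4$ or $6$, and is not a square;
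\item[(b)] a transversal intersection of $\Sp^5\subset\C^3$ with an irreducible quadric
\[
az_1^2+bz_2^2=c_0+2c_1z_3+c_2z_3^2,\qquad a,b\geq0,\quad a^2+b^2=|c_0|^2-2|c_1|^2+|c_2|^2 .
\]
\end{itemize}
Conversely, these hypersurfaces are not spherical. Each germ in {\rm(a)} has a continuum of congruence classes of immersions into $\Sp^5$. Each germ in {\rm(b)} has exactly two, unless an open piece of it is equivalent to a piece of a tube in {\rm(a)}.
\end{theorem}

\begin{corollary}\label{cor:count}
A nonspherical germ of a real-analytic strictly pseudoconvex hypersurface in $\C^2$ has $0$, $1$, $2$ or a continuum of congruence classes of immersions into $\Sp^5$.
\end{corollary}

The proof also produces the immersions. If $P$ is a sextic with simple roots, then $M_P$ lies in the Jacobian of the curve $u^2=P(p)$, and its images are sections of $\Sp^5$ by Kummer surfaces. To our knowledge, no nonspherical three-manifold with non-congruent immersions into $\Sp^5$ was known before. We do not list the exceptions in signature $(2,2)$.

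The idea of the proof is that the Segre curves of $M$ are plane sections for every immersion. This makes a non-rigid immersion algebraic. Moreover, for one of any two non-congruent immersions, these plane sections must become reducible on a finite cover. The Hodge index theorem leaves few ways for this to happen. This use of the index theorem comes from Nori's weak Lefschetz theorem \cite{No}, and the case without a cover is the classical theorem of Kronecker and Castelnuovo. The self-duality of Kummer surfaces, which underlies the main examples, is also classical \cite{Hu}.

Section~\ref{sec:notation} fixes notation, and Section~\ref{sec:alg} proves algebraicity. In Section~\ref{sec:model} we attach to $M$ a projective surface on which all its immersions become rational. Theorem~\ref{thm:degree} is proved in Section~\ref{sec:degree}, and Theorem~\ref{thm:main} and Corollary~\ref{cor:count} in Section~\ref{sec:sphere}. Section~\ref{sec:examples} gives two examples in closed form.

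\section{Notation, definitions}\label{sec:notation}

\subsection{Immersions and Segre curves}

We write $\langle\cdot,\cdot\rangle$ for the Hermitian form defining $\HH$, linear in the first variable. The polar plane of a point $y$ is $y^\perp$, and the polar line of a line $\ell$ is $\ell^\perp$. In signature $(3,1)$ we always have $\ell\neq\ell^\perp$.

An immersion followed by a projection realizes $M$ locally as a hypersurface in $\C^2$. CR functions on $M$ then extend holomorphically to the pseudoconvex side, and they vanish identically if they vanish on an open set \cite{BER}. Hence two immersions which are congruent on an open set are congruent. Likewise, if an immersion maps an open set into a plane, it maps $M$ into that plane, and $M$ is spherical. From now on \emph{$M$ is not spherical}. If $M$ is real-analytic, it then has no spherical open subset.

If $M$ and $f$ are real-analytic, $f$ extends to an embedding of a small neighborhood $U\subset\C^2$ of a point of $M$. By transversality, the Segre curves of $M$ are
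\[
S_\zeta=\{z\in U: f(z)\in f(\zeta)^\perp\},\qquad\zeta\in U .
\]
They do not depend on $f$, and they form a two-parameter family.

\subsection{Hermitian kernels}

Let $\mathcal E$ be a finite dimensional vector space with a nondegenerate Hermitian form $\nu$, and suppose that $\mathcal E$ is mapped linearly to the sections of a line bundle. Let $R$ be the null space of this map. Choose an orthogonal basis $u_j$ with $\nu(u_j,u_j)=\varepsilon_j=\pm1$. The \emph{Hermitian kernel}
\[
\sum\varepsilon_ju_j(x)\overline{u_j(y)}
\]
does not depend on the basis. Every such kernel has a unique representation with $R=0$, which defines its rank and signature. Products of kernels correspond to tensor products of forms. A kernel of signature $(3,1)$ whose restriction to the diagonal vanishes on $M$ defines a map from $M$ to $\Sp^5$, up to congruence.

\begin{lemma}\label{lem:kernel}
The kernel has rank at least $\dim\mathcal E-2\dim R$. Equality holds if and only if $\nu$ vanishes on $R$. In that case its signature is the signature of $\nu$ minus $(\dim R,\dim R)$.
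\end{lemma}

\begin{proof}
The vectors $(u_j(x))_j$ span the annihilator $R^0$ of $R$, so the kernel has the rank and signature of $\sum\varepsilon_j|v_j|^2$ on $R^0$. The radical of this form is the intersection of $R^0$ with its orthogonal complement, and that complement is conjugate-isometric to $R$.
\end{proof}

\subsection{Facts from projective geometry}

We use the following classical facts; see \cite{GKZ} for duality.

\begin{itemize}
\item[(F1)] A local biholomorphism of $\PP^n$, $n\ge2$, which sends a nonempty open set of lines into lines is projective.
\item[(F2)] Let $W\subset\PP^{3*}$ be an irreducible surface, not a plane, and let $T\subset\PP^3$ be its dual variety. A general plane of $W$ touches $T$ at exactly one point. This point is general in $T$, and the contact is nondegenerate. The plane is transversal to the smooth part of any given irreducible curve or surface other than $T$, and it avoids any given finite set.
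\item[(F3)] A surface whose dual is a curve is \emph{developable}: it is a cone, or the union of the tangent lines of a curve. An irreducible surface other than a plane contains no two-parameter family of lines. If its degree is at least three, it contains at most one irreducible one-parameter family.
\end{itemize}

We also use the Hodge index theorem, in the form $C^2D^2\le(C\cdot D)^2$ for $D^2>0$, and the basic theory of algebraic and abelian surfaces \cite{Be,BL,Ha}.

\section{Algebraicity of non-rigid immersions}\label{sec:alg}

Let $f,g\colon M\to\HH$ be immersions. We work on a connected piece $\{\rho=0\}\subset\C^2_{z,w}$ of $M$ with $\rho_w\ne0$, and choose CR lifts $\ff,\gb$ with values in $\C^4$. A CR function $u$ satisfies $du=u_z\,dz+u_w\,dw$ with CR functions $u_z,u_w$. Let $\mathcal R$ be the algebra generated by $z$, $w$, the components of $\ff$ and $\gb$, and all their derivatives.

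\begin{lemma}\label{lem:baire}
There is a point at which no nonzero element of $\mathcal R$ vanishes to infinite order.
\end{lemma}

\begin{proof}
Let $\mathcal V\subset\mathcal R$ be a finite dimensional subspace. In a given open set, choose a point $x$ and an order $k$ which maximize the rank of the jet map $j^k_x$ on $\mathcal V$. Near this point the null spaces of $j_x^k$ and $j_x^{k+1}$ coincide and form a smooth bundle. If $u_x$ is a section of it, differentiating $j^k_xu_x=0$ in $x$ shows that the derivatives of $u_x$ are again sections. So the bundle is constant. Its elements vanish on an open set and are therefore zero. Thus the conclusion holds for $\mathcal V$ on a dense open set. Since $\mathcal R$ has countable dimension, Baire's theorem finishes the proof.
\end{proof}

Take such a point as the origin. Taylor expansion embeds $\mathcal R$ in the fraction field $K$ of $\C[[z,w]]$. Both $K$ and its conjugate $\overline K$ lie in the fraction field of $\C[[z,w,\bar z,\bar w]]/(\rho)$. Let $L$ be the derivation along the Segre curves, so that $Lz=1$ and $L\overline K=0$, and put $p_j=L^jw$. By Levi nondegeneracy, $z$, $w$ and $p_1-p_1(0)$ are formal coordinates. In particular $p_1$ is transcendental over $K$.

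The chain rule gives polynomials $A_f,B_f$ with coefficients in $\mathcal R$ such that
\[
\det(\ff,\ff_z,\ff_w,L^2\ff)=B_f(p_1),\qquad
\det(\ff,L\ff,L^2\ff,L^3\ff)=A_f(p_1,p_2)-B_f(p_1)p_3 .
\]
Here $B_f$ is the projective second fundamental form. It is not zero, since $f(M)$ is not planar. Hence $\ff,L\ff,L^2\ff$ are linearly independent. The covector $\langle\cdot,\ff\rangle$ has entries in $\overline K$ and annihilates $\ff$, so it annihilates every $L^j\ff$. Consequently
\begin{equation}\label{eq:reflect}
A_f(p_1,p_2)=B_f(p_1)p_3,\qquad [\overline{\ff}]\in\PP^3\big(K(p_1,p_2)\big).
\end{equation}
The same holds for $g$.

\begin{lemma}\label{lem:proj}
If $g=\Lambda\circ f$ with $\Lambda\in GL_4(\C)$, then $f$ and $g$ are congruent.
\end{lemma}

\begin{proof}
The covectors $\langle\cdot,\ff\rangle$ and $\langle\Lambda\,\cdot,\Lambda\ff\rangle$ both annihilate $\ff,L\ff,L^2\ff$, so they are proportional. Thus $\ff$ is an eigenvector of the constant matrix $\Lambda^*\Lambda$, where the adjoint refers to $\langle\cdot,\cdot\rangle$. As $f(M)$ is not planar, $\Lambda^*\Lambda$ is scalar.
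\end{proof}

\begin{lemma}\label{lem:ode}
If $A_fB_g-A_gB_f$ is the zero polynomial, then $f$ and $g$ are congruent.
\end{lemma}

\begin{proof}
The identity persists for the holomorphic extensions to the pseudoconvex side. There, a graph $w=w(z)$ with $B_f(w')B_g(w')\ne0$ has a planar image under $f$ if and only if it has a planar image under $g$. Neither image is a line. Matching the two planes defines a local biholomorphism $\eta$ of $\PP^{3*}$ which sends planes through $f(x)$ to planes through $g(x)$.

It follows that $\eta$ sends the pencil of planes through $f(x_1),f(x_2)$ into the pencil through $g(x_1),g(x_2)$. The chords of a nonplanar surface fill an open set of lines, so $\eta$ is projective by (F1). Hence $g=\Lambda\circ f$ for some $\Lambda$, and Lemma~\ref{lem:proj} applies.
\end{proof}

\begin{prop}\label{prop:alg}
If $f$ and $g$ are not congruent, then $(f,g)(M)$ lies in an irreducible algebraic surface of $\PP^3\times\PP^3$, and $M$, $f$, $g$ are real-analytic.
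\end{prop}

\begin{proof}
By \eqref{eq:reflect} and Lemma~\ref{lem:ode}, $p_2$ is algebraic over $K(p_1)$. Let $E\subset K$ be the field generated by the affine coordinates of $f$ and $g$. By \eqref{eq:reflect}, $\overline E$ has transcendence degree at most one over $K$. Conjugating, we see that $E$ has transcendence degree at most one over some finitely generated subfield $k\subset\overline K$. Put $m=\trdeg_\C E$ and $b=\trdeg_\C k$.

Consider two Segre curves through the same point. Formally, this means working with power series in $(z,w,p_1,p_1')$. Their fraction field contains $K$ and two copies of $\overline K$, hence two copies $k,k'$ of $k$. The map $(z,w,p_1,p_1')\mapsto(\bar z,\bar w,\bar z',\bar w')$ has nonzero Jacobian, because curves with different slopes are transversal. So $k$ and $k'$ are algebraically independent over $\C$. Each has transcendence degree at most $b+1-m$ over $E$. Therefore
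\[
2b\le\trdeg_\C(Ekk')\le m+2(b+1-m),
\]
and $m\le2$. The polynomial relations between the Taylor series hold on $M$, by Lemma~\ref{lem:baire} and unique continuation. This gives the algebraic surface.

Since $\HH$ contains no complex surface, the part of this surface lying over $\HH$ is a real algebraic set of dimension three. A smooth submanifold contained in a real-analytic set of the same dimension is real-analytic \cite[Chapter VI, Proposition 3.11]{Ma}. Applied to the local images of $(f,g)$, this proves the last assertion.
\end{proof}

\section{The primitive model}\label{sec:model}

Let $f$ be an immersion which is not rigid. By Proposition~\ref{prop:alg}, $f(U)$ is open in an irreducible surface $V\subset\PP^3$ of degree $d\ge2$. We will move the base point along $M$ and shrink $U$ whenever we need to avoid a proper analytic subset.

\subsection{Models}

A \emph{model} of $f$ is a smooth projective surface $X$ containing $U$, together with a morphism $\phi\colon X\to V$ which extends $f$. The equation $\langle\phi(x),\phi(y)\rangle=0$ defines a divisor $H$ on $X\times\overline X$. Let $Z$ be its irreducible component containing $\{(z,\zeta):z\in S_\zeta\}$. Both $H$ and $Z$ are symmetric in $x$ and $y$. We write $H_y,Z_y\subset X$ for their fibres over $y$.

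The planes $\phi(y)^\perp$ have no common point. So a general $Z_y$ avoids any given finite set, and the number $Z_y^2$ is not changed by blowing up. If the $Z_y$ are linearly equivalent, the seesaw principle and the symmetry show that $Z$ is the zero divisor of a Hermitian kernel.

\begin{lemma}\label{lem:flat}
The Zariski closures of the Segre curves in $X$ do not belong to a linear system of dimension two. In particular, the general one is not a smooth rational curve of self-intersection one.
\end{lemma}

\begin{proof}
Such a system would give a map $a\colon U\to\PP^2$ sending Segre curves into lines. It has generic rank two, since otherwise the Segre curves would be its level curves. So $S_\zeta$ has an equation $\sum a_j(z)\overline{b_j(\zeta)}=0$, where $b$ is holomorphic and also has generic rank two. By symmetry, $b$ too sends Segre curves into lines. By (F1), $b$ is a projective transform of $a$. Then $a(M)$ lies in the null set of a nonzero Hermitian form, and $M$ is spherical.

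For the second assertion, note that a smooth rational curve of self-intersection one lies on a rational surface and moves in a complete linear system of dimension two.
\end{proof}

\begin{definition}
A model $X$ is \emph{primitive} if the map $y\mapsto Z_y$ is generically injective, and if for every model dominating $X$, including $X$ itself, the preimage of a general $Z_y$ is irreducible.
\end{definition}

\begin{lemma}\label{lem:unique}
Let $X_1,X_2$ be primitive models of non-congruent immersions $f,g$. Then the identity of $U$ extends to a birational map $X_1\dashrightarrow X_2$. On a common resolution, $f$ and $g$ have the same divisor $Z$ and different divisors $H$.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:alg}, the Zariski closure of $U$ in $X_1\times X_2$ is a surface. Let $X$ be a resolution of it, with projections $\pi_1,\pi_2$. For general $y\in U$, both curves $\pi_i^{-1}(Z_{\pi_i(y)})$ are irreducible and contain $S_y$. So they coincide, and the same then holds for general $y\in X$. By generic injectivity, $\pi_1$ and $\pi_2$ have the same general fibres. Hence both are birational.

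If the divisors $H$ were equal, the curves $H_y$ would span the same linear system for $f$ and for $g$. Then $f$ and $g$ would be projectively equivalent, contrary to Lemma~\ref{lem:proj}.
\end{proof}

\subsection{Splitting of curves in a cover}

The next estimate is a variant of the one in \cite{No}, with tangencies to the branch curve allowed.

\begin{lemma}\label{lem:split}
Let $\psi\colon X\to S$ be a generically finite morphism of smooth projective surfaces, Galois with a group $G$ acting on $X$. Suppose that outside a finite set $\Sigma\subset S$ it is finite and branched at most over a curve $B$ which is smooth there. Let $D\subset S\setminus\Sigma$ be an irreducible projective curve with $D^2>0$. Assume that its only singularities are $n$ nodes, none on $B$, and that it meets $B$ transversally except for $m$ simple tangencies. If $\psi^*D$ has $k$ components, then
\[
\Big(1-\frac1k\Big)D^2\le2n+m .
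\]
\end{lemma}

\begin{proof}
Let $C_1,\dots,C_k$ be the components. They can meet only over the nodes and the tangencies. Over each node there are $|G|$ nodes. Over a tangency with ramification index $e$ there are $|G|/e$ points with local equation $u^2=v^e$. Such a point has one branch if $e$ is odd, and two branches with intersection number $e/2$ if $e$ is even. Hence $\sum_{i\ne j}C_i\cdot C_j\le|G|(2n+m)$.

The group $G$ permutes the $C_i$ transitively, so $C_i\cdot\psi^*D=|G|D^2/k$. The index theorem gives $C_i^2\le|G|D^2/k^2$. Thus $|G|D^2=(\sum C_i)^2\le|G|D^2/k+|G|(2n+m)$.
\end{proof}

\subsection{The three types}

\begin{prop}\label{prop:types}
The immersion $f$ has a primitive model $X$ of one of the following types.
\begin{itemize}
\item[(I)] The map $\phi$ is birational, $H=Z$, and $Z_y^2=d$.
\item[(II)] The map $\phi$ is birational and $d\ge3$. The surface $X$ is a $\PP^1$-bundle $\pi\colon X\to\Gamma$ whose fibres $F_s$ are mapped onto lines $\ell_s$. There is an antiholomorphic involution $\sigma$ of $\Gamma$ with $\ell_s^\perp=\ell_{\sigma(s)}$, and $H_y=Z_y+F_{\sigma\pi(y)}$. A general $Z_y$ is a section, and $Z_y^2=d-2$.
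\item[(III)] The map $\phi$ has degree two, with a biregular covering involution $\iota$, and $d=4$. We have $H_y=Z_y+\iota Z_y$ and $\iota Z_y=Z_{\iota y}$. A general $Z_y$ is smooth of genus at most two, $Z_y^2=2$, and $Z_y\cap\iota Z_y$ lies over a general point of $V$.
\end{itemize}
\end{prop}

\begin{proof}
Let $W=\{y^\perp:y\in V\}$, and let $T$ be its dual variety. The surface $W$ is projectively equivalent to the complex conjugate of $V$. So it is not a plane, and $T$ is a curve exactly when $V$ is developable. Let $S\to V$ be a resolution. If $V$ is developable, we take for $S$ the $\PP^1$-bundle formed by its rulings.

Let $\Pi=y^\perp$ be a general plane of $W$, let $t\in T$ be its point of contact, and let $D\subset S$ be its pull-back. By (F2), $D$ is smooth and transversal to any given curve of $S$, except possibly over $t$. It is connected by the index theorem. A component of $D$ whose image is not a line spans $\Pi$, and so determines $y$. The general Segre curve lies on such a component, by (F3). Finally, every model is dominated by a Galois cover of $S$, so only these covers need to be examined. As in Lemma~\ref{lem:split}, $k$ denotes the number of components in such a cover.

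\smallskip
\emph{Case 1: $T\not\subset V$.} Then $D$ is smooth and irreducible. Lemma~\ref{lem:split} with $n=m=0$ gives $k=1$, so $S$ is of type I.

\smallskip
\emph{Case 2: $T=V$.} The only singularity of $D$ is a node over $t$.

Suppose first that $D$ is reducible. Then it has two smooth components which meet once. If their degrees are $e$ and $d-e$, their self-intersections are $e-1$ and $d-e-1$. The index theorem gives $e(d-e)\le d$. So either one component is a line, or both are conics. Conics are excluded by Lemma~\ref{lem:flat}. Hence $d\ge3$ and $D=F+D_0$, where $F$ maps to a line and $D_0^2=d-2$. By Lemma~\ref{lem:split}, $D_0$ stays irreducible in every cover.

In this situation $V$ is ruled by lines $\ell_s$, $s\in\Gamma$, and we pass to the corresponding $\PP^1$-bundle. A general $y\in V$ satisfies $y^\perp\supset\ell_s$, that is, $y\in\ell_s^\perp$, for some $s$. Counting dimensions shows that the lines $\ell_s^\perp$ lie in $V$. By (F3) they belong to the ruling. This defines $\sigma$, and we have type II.

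Suppose now that $D$ is irreducible, so that $d\ge3$. If $k=1$ for all covers, $S$ is of type I. Otherwise take a cover with $k\geq2$. Lemma~\ref{lem:split} gives $d(1-1/k)\le2$, so either $d=3$, or $d=4$ and $k=2$. Divide the cover by the stabilizer of the component containing the Segre curve, and resolve. We get a model $X$ of degree $k$ over $S$, on which the Segre curve lies on a curve $C$ birational to $D$.

The two branches of $C$ over the node pass through different points. Otherwise $C$ would be disjoint from the rest of the pull-back of $D$, which is connected. So $C$ is smooth and meets the rest in two points, whence $C^2=d-2$. If $d=3$, then $C$ is rational, contrary to Lemma~\ref{lem:flat}. Thus $d=4$, $X$ is a double cover, and $C$ has genus at most two. We take the resolution equivariant for $\iota$. Since $k\le2$ for all covers, $C$ stays irreducible in every model over $X$.

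It remains to show that $Z_y$ is a single component. Write $\C(X)=\C(S)(\sqrt a)$, and let $H_S$ be the divisor $H$ of the model $S$. Its general fibres over both factors are irreducible, so the function fields of both factors are algebraically closed in $\C(H_S)$. The function $a$ is a square on the general fibre $D$. By Kummer theory, there is a nonsquare $b\in\C(S)$ such that $a(x)/\overline{b(y)}$ is a square in $\C(H_S)$. By symmetry, $b(x)/\overline{a(y)}$ is a square as well. So $D$ also splits in $\C(S)(\sqrt b)$, and the bound $k\le2$ forces $b/a$ to be a square. Hence $a(x)/\overline{a(y)}$ is a square on $H_S$. On $X\times\overline X$ the divisor $H$ therefore has two components, which are exchanged by $\iota$ in either variable. This is type III.

\smallskip
\emph{Case 3: $T$ is a curve in $V$.} The curve $T$ is not a line and $V$ is not a plane, so a general secant of $T$ is not contained in $V$. The multiplicity of $V$ at $t$ is therefore at most $d/2$. The points of $S$ over $t$ correspond to distinct local branches of $V$. At each of them $D$ has intersection number two with the preimage of $T$.

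Suppose that $\Pi$ contains no ruling. Then $D$ is a section, and Lemma~\ref{lem:split} applies with $n=0$ and $m\le d/2$. It gives $k\le2$. If $k=2$ for some cover, then $D$ splits in a double cover. By the lemma, the branch curve of this double cover meets $D$, and since $D$ splits it cannot meet $D$ transversally anywhere. So it has a component over $T$, and $\Pi\cap T=\{t\}$. Thus $T$ is a conic, $d=2$ and $m=1$. The two components over $D$ are then smooth rational curves of self-intersection one, contrary to Lemma~\ref{lem:flat}. Hence $S$ is of type I.

Suppose that $\Pi$ contains a ruling. Since the planes of $W$ have no common point, $V$ is not a cone. It is the tangent surface of a curve, and by biduality this curve is $T$. We have $D=F+D_0$, where $F$ is a fibre and $D_0$ is a section with $D_0^2=d-2$. The branch of $V$ with cuspidal edge $T$ has multiplicity at least two, so $d\geq4$. On this branch $D_0$ is transversal to the edge, because $F$ also meets the edge at that point. So Lemma~\ref{lem:split} applies to $D_0$ with $n=0$ and $m\le d/2-2$, and gives $k=1$. We obtain $\sigma$ as in Case 2, and $S$ is of type II.
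\end{proof}

By Lemma~\ref{lem:unique}, all immersions of $M$ into $\HH$ have the same primitive model $(X,Z)$ up to birational equivalence. They are distinguished by the divisor $H-Z$. In particular, at most one congruence class is of type I.

\section{Rigidity of immersions into hyperquadrics}\label{sec:degree}

Let $f$ be of type II. Let $E$ be the rank two bundle on $\Gamma$ whose fibre at $s$ is the space of linear forms on $\ell_s$. It has degree $d$. There is an exact sequence
\[
0\to E'\to\OO_\Gamma^4\to E\to0,
\]
where $E'_s$ consists of the linear forms vanishing on $\ell_s$. Sections of twists of $E$ define divisors on $X$. The proof of the next lemma is a coboundary argument familiar from determinantal representations of curves (compare \cite{Vi}).

\begin{lemma}\label{lem:rank}
Let $\chi$ be a line bundle on $\Gamma$ with $H^0(\chi)=H^1(\chi)=0$, and let $\kappa_s$ span $H^0(\chi(s))$. The divisors $Z_y+\pi^*\operatorname{div}\kappa_{\sigma\pi(y)}$ are defined by sections which span $H^0(E\otimes\chi)$. This space has dimension $d$.
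\end{lemma}

\begin{proof}
The cohomology sequence gives $H^1(E\otimes\chi)=0$, so the dimension is $d$ by Riemann--Roch. It also gives an isomorphism $H^0(E\otimes\chi)\to H^1(E'\otimes\chi)$.

As $y$ runs through $F_{\sigma(s)}$, the equation $\xi$ of $\phi(y)^\perp$ runs through $E'_s$. Regard $\xi\kappa_s$ as a section of $\OO^4\otimes\chi$ with a simple pole at $s$. Its image in $E\otimes\chi$ is holomorphic and defines the stated divisor. The coboundary of this image is the class of the principal part of $\xi\kappa_s$. Under Serre duality, this class evaluates a section of $E'^*\otimes\chi^{-1}\otimes K_\Gamma$ at $s$ against $\xi$. No nonzero section is annihilated by all these evaluations, so the classes span.
\end{proof}

Suppose that $\Gamma$ is rational. The surface $V$ is not a cone, since otherwise the lines $\ell_s^\perp$ would lie in a plane. So both summands of $E$ have positive degree. By Lemma~\ref{lem:rank} with $\chi=\OO(-1)$, the kernel defining $Z$ has rank $d$. It comes from a nondegenerate form $\nu$ on $\mathcal E=H^0(E(-1))$. The graph of $\sigma$ is defined by a nondegenerate form $\alpha$ on $H^0(\OO(1))$.

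Up to a real factor, the kernel $\langle\phi(x),\phi(y)\rangle$ then comes from $\alpha\otimes\nu$. The null space of $H^0(\OO(1))\otimes\mathcal E\to H^0(E)$ is $R\cong H^0(E(-2))$, of dimension $d-2$. Since $2d-2(d-2)=4$, Lemma~\ref{lem:kernel} shows that
\begin{equation}\label{eq:iso}
\alpha\otimes\nu\ \text{ vanishes on }R .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Let $f,g$ be non-congruent. By Propositions~\ref{prop:alg} and~\ref{prop:types}, it suffices to show that $Z_y^2=2$. This is clear if one of them is of type III. Otherwise one of them, say $f$, is of type II, and we must show that $d=4$.

Suppose that $\Gamma$ is not rational. Then the linear equivalence class of $Z_y$ varies with $y$, so $g$ is not of type I. It is of type II with the same ruling, and with an involution $\sigma'\ne\sigma$. The class $\chi$ of $\sigma'(s)-\sigma(s)$ is independent of $s$ and nontrivial. So $\sigma'\sigma$ is a nontrivial automorphism acting trivially on the Jacobian, and $\Gamma$ is elliptic. The divisors in Lemma~\ref{lem:rank} are now the divisors $H_y$ of $g$. Their equations span a space of dimension four, so $d=4$.

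Suppose that $\Gamma$ is rational. Then $d\ge4$ by Lemma~\ref{lem:flat}. If $g$ is of type I, the kernel defining $Z$ has rank four, so $d=4$. If $g$ is of type II with a different ruling, with fibre $F'$, then
\[
2(d-2)\le Z_y^2\,(F+F')^2\le\big(Z_y\cdot(F+F')\big)^2=4 .
\]

If $g$ has the same ruling, then \eqref{eq:iso} holds for two nonproportional forms $\alpha,\alpha'$. It holds for all sesquilinear forms in the complex pencil they span. One of these has rank one, say $\lambda(u)\overline{\mu(v)}$. The maps $\lambda\otimes1$ and $\mu\otimes1$ are injective on $R$, because $R$ contains no nonzero decomposable tensor. Their images are two subspaces of $\mathcal E$ of dimension $d-2$ which are orthogonal for $\nu$. Hence $2(d-2)\le d$, and again $d=4$.
\end{proof}

\section{The sphere case}\label{sec:sphere}

Now let $\HH=\Sp^5$. We use the following extension theorem \cite[Corollary 1.5]{MZ}. If a real-analytic hypersurface of $\C^N$ is connected, simply connected and contains no complex hypersurface, then every germ of a smooth CR map from it to a sphere extends holomorphically to a neighborhood of the whole hypersurface. So along a connected real-analytic $M$, the number of congruence classes of germs of immersions does not depend on the base point.

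Suppose that $M$ has two non-congruent immersions, and let $(X,Z)$ be the primitive model. We have shown that $Z_y^2=2$. Let $r$ be the dimension of the image of the antiholomorphic map
\[
X\to\Pic(X),\qquad y\mapsto\OO(Z_y).
\]
If there is an immersion of type I, then $r=0$. If there is one of type II, then $r=0$ for rational $\Gamma$ and $r=1$ otherwise. We treat the three values of $r$ in turn. Signatures of kernels are understood up to an overall sign.

\subsection{Quadric sections}

Let $q$ be a quadratic form on $\C^4$. Define an antilinear map $J$ by $q(x,y)=\langle x,Jy\rangle$. Then $J^2$ is linear and self-adjoint. We call a two-dimensional subspace $E_+\subset\C^4$ \emph{admissible} if it is positive definite, invariant under $J$, and
\[
\tr(J^2|E_+)=\tr(J^2|E_-),\qquad\text{where }E_-=E_+^\perp .
\]
Invariance under $J$ means that $q$ is the sum of forms on $E_+$ and $E_-$. In an orthogonal basis with signs $\varepsilon_i$ we have $\tr J^2=\sum\varepsilon_i\varepsilon_j|q_{ij}|^2$. Moreover, $q|E_+$ can be diagonalized unitarily with nonnegative entries. So an irreducible $q$ has an admissible subspace if and only if $\{q=0\}$ is congruent to a quadric in Theorem~\ref{thm:main}(b).

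\begin{prop}\label{prop:r0}
If $r=0$, then $M$ is locally the intersection of $\Sp^5$ with an irreducible quadric $Q=\{q=0\}$. The congruence classes of immersions other than the inclusion correspond bijectively to the admissible subspaces. Conversely, for any irreducible quadric meeting $\Sp^5$ transversally, distinct admissible subspaces give immersions congruent neither to each other nor to the inclusion.
\end{prop}

\begin{proof}
An immersion of type II would have rational $\Gamma$ and $d=4$. The signature of $\alpha\otimes\nu$ would be $(8,0)$, $(6,2)$ or $(4,4)$. But by \eqref{eq:iso} and Lemma~\ref{lem:kernel} it would have to be $(5,3)$. So there is no immersion of type II, and there is at least one of type III.

By Lemma~\ref{lem:flat}, the $Z_y$ span a linear system of dimension at least three. Their normal bundles have degree two, so $h^0(\OO(Z_y))\le4$. Hence the system is complete, and it maps $X$ birationally onto a quadric $Q\subset\PP^3$. The divisor $Z$ is given by a nondegenerate Hermitian form $h$ on $\C^4$.

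Take any immersion of type III. Its involution $\iota$ is linear in these coordinates, and $h(\iota x,\iota y)=\pm h(x,y)$. Let $E_\pm$ be the eigenspaces of $\iota$. Up to a constant, the kernel of the immersion is $h(x,y)h(\iota x,y)$.

If the sign is minus, $E_+$ and $E_-$ are isotropic of dimension two. The product then comes from a form of signature $(3,3)$ on $\operatorname{Sym}^2E_+^*\oplus\operatorname{Sym}^2E_-^*$. The only possible relation on $Q$ is $q$. By Lemma~\ref{lem:kernel}, rank four would imply signature $(2,2)$.

So the sign is plus. Then $h=h_++h_-$ with forms $h_\pm$ on $E_\pm$, and
\begin{equation}\label{eq:square}
h(x,y)h(\iota x,y)=h_+(x,y)^2-h_-(x,y)^2 .
\end{equation}
This kernel comes from a nondegenerate form on $\operatorname{Sym}^2E_+^*\oplus\operatorname{Sym}^2E_-^*$, a space of dimension six or seven. By Lemma~\ref{lem:kernel}, it has rank four exactly when $\dim E_\pm=2$ and $q$ is an isotropic element of this space. The square of a definite form on $\C^2$ has signature $(3,0)$, and the square of an indefinite one has signature $(2,1)$. So \eqref{eq:square} has signature $(3,1)$ exactly when, in addition, one of $h_\pm$ is definite and the other is not.

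In particular $h$ has signature $(3,1)$, and we may assume that $h=\langle\cdot,\cdot\rangle$ and $h_+>0$. The isotropy of $q$ is then the trace condition, so $E_+$ is admissible. Conversely, every admissible subspace defines an immersion by \eqref{eq:square}. The zero divisor of this kernel determines $\iota$, and hence the subspace.
\end{proof}

The equation $(\varphi'')^2=P(\varphi')$ can be written as $\det(\gamma',\gamma'')^2=\widetilde P(\gamma')$, where $\gamma$ parametrizes the graph and $\widetilde P(u,v)=u^6P(v/u)$. So a real linear substitution in $\widetilde P$, or multiplication by a positive constant, leads to a locally equivalent tube.

\begin{lemma}\label{lem:planes}
Let $Q$ be an irreducible quadric which meets $\Sp^5$ transversally somewhere. If it has two admissible subspaces, then it has a two-parameter family of them, and $Q\cap\Sp^5$ is locally a tube $M_P$, where $P$ is a positive sextic with a multiple root. Every such tube occurs.
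\end{lemma}

\begin{proof}
Let $E_+\ne E_+'$ be admissible. The eigenvalues $\lambda_1,\lambda_2$ of $J^2$ on $E_+$ are nonnegative. Suppose that $E_+$ and $E_-$ have no common eigenvalue. Then $E_+'$ is the sum of its intersections with them. Being definite and different from $E_+$, it meets each in a line. The trace condition then produces a common eigenvalue after all. Since the traces agree, $J^2$ has the eigenvalues $\lambda_1,\lambda_2$ on $E_-$ as well.

Let $\lambda_1\ne\lambda_2$. Each eigenspace is the sum of two $J$-invariant lines. If $\lambda_j=0$, then $J$ vanishes on this eigenspace and $q$ is reducible. So $J/\sqrt{\lambda_j}$ is a real structure on the eigenspace, and $q=\sqrt{\lambda_j}\,\langle\cdot,\cdot\rangle$ on its real vectors. One eigenspace is definite and the other is not. After scaling $q$, we can choose coordinates with
\[
q=x_1x_2-x_0x_3,\qquad\langle x,x\rangle=|x_1|^2+|x_2|^2-2\beta\re(x_0\bar x_3),\qquad\beta>0 .
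\]
Any two positive real lines, one in each eigenspace, span an admissible subspace. Putting $x=(z,1,zw,w)$, we get the equation $|z\bar w-\beta|^2=\beta^2-1$, so $\beta>1$. Write $z\bar w=e^{\xi+i\eta}$. In logarithmic coordinates the hypersurface is the tube over the curve $\cosh\xi=\beta\cos\eta$. Differentiating twice gives
\[
P=\frac{(1+p^2)^2(1+\beta^2p^2)}{\beta^2-1}.
\]

Let $\lambda_1=\lambda_2$. This number is not zero, since $q$ is irreducible, and we scale it to one. If $J^2=1$, then $Q$ is congruent to $z_1^2+z_2^2+z_3^2=1$, which meets $\Sp^5$ only in a real two-sphere. So $J^2=1+N$, where $N$ vanishes on $E_+$ and is nilpotent of rank one on $E_-$. Then $J(1-N/2)$ is a real structure, and $q(x,y)=\langle x,(1+N/2)y\rangle$ on its real vectors. In a suitable real null basis of $E_-$ the two forms are $2x_0x_3\pm x_0^2$ and $2\re(x_0\bar x_3)$. After a further linear change and a scaling of $q$,
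\[
q=x_1x_2-x_0x_3,\qquad\langle x,x\rangle=|x_1|^2+|x_2|^2+2\re(x_0\bar x_3)\mp|x_0|^2 .
\]
All real positive two-planes in $\ker N$ span admissible subspaces. Putting $x=(1,z,w,zw)$, we get $|z+\bar w|^2=\pm1$. Only the upper sign is possible. This is the tube over a circle, for which $P=(1+p^2)^3$.

A positive definite binary sextic with a multiple root has the form $P_1^2P_2$ with positive definite quadratic forms $P_1,P_2$. Simultaneous diagonalization brings it to one of the two forms found.
\end{proof}

\subsection{Elliptic ruled surfaces}

Let $\theta_1,\dots,\theta_4$ be the Jacobi theta functions for the lattice $\Z+i\tau\Z$, $\tau>0$. They are real on $\R$ and vanish at $0$, $\frac12$, $\frac{1+i\tau}2$ and $\frac{i\tau}2$ respectively. We need two addition formulas \cite[Chapter 21]{WW}:
\begin{equation}\label{eq:add}
\begin{aligned}
(\theta_3\theta_4)(0)\,\theta_1(x+y)\theta_2(x-y)&=(\theta_1\theta_2)(x)\,(\theta_3\theta_4)(y)+(\theta_3\theta_4)(x)\,(\theta_1\theta_2)(y),\\
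(\theta_2\theta_4)(0)\,\theta_4(x+y)\theta_2(x-y)&=(\theta_2\theta_4)(x)\,(\theta_2\theta_4)(y)+(\theta_1\theta_3)(x)\,(\theta_1\theta_3)(y).
\end{aligned}
\end{equation}
With $y$ replaced by $\bar y$, the right-hand sides are Hermitian kernels of signature $(1,1)$ and $(2,0)$.

\begin{prop}\label{prop:r1}
If $r=1$, then $M$ is locally a tube $M_P$, where $P$ is a positive quartic with simple roots. Conversely, every such tube has a one-parameter family of pairwise non-congruent immersions.
\end{prop}

\begin{proof}
\emph{Step 1: $X$ is ruled over an elliptic curve $\Gamma$, and the $Z_y$ are sections.} If all immersions are of type II, this was shown in the proof of Theorem~\ref{thm:degree}. So suppose that one is of type III.

The curve $Z_y$ is nef and big, so its genus is at least the irregularity of $X$, which is positive. Its normal bundle $N_y$ has degree two, and thus $h^0(N_y)\le2$. If $|Z_y|$ had dimension two or more, it would contain all small deformations of $Z_y$, and $r$ would be zero. So $|Z_y|$ is a pencil. A component $F$ of a general fibre of $X\to\Pic(X)$ parametrizes this pencil birationally. Hence $F$ is rational and $Z_x\cdot F=1$. This gives a ruling $\pi\colon X\to\Gamma$ for which the $Z_x$ are sections.

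If $\Gamma$ had genus two, every $N_y$ would be the canonical bundle, since it has two independent sections. But if $\OO(Z_y-Z_{y'})=\pi^*\xi$, then $N_y=N_{y'}\otimes\xi^2$. This would give $r=0$. So $\Gamma$ is elliptic.

\smallskip
\emph{Step 2: two distinguished sections.} Fix an immersion. Contract the fibre components which do not meet a general $Z_y$. Then $X$ becomes a $\PP^1$-bundle, on which $\phi$ is a rational map and $\iota$, if present, is still biregular.

Let $\Delta$ be a section of minimal self-intersection $-e$. The number $e$ is even because $Z_y^2=2$, and $e\ge-1$ by \cite[V.2]{Ha}. We have $Z_y\cdot\Delta=1-e/2$, and the intersection with $\Delta$ determines the linear equivalence class of $Z_y$. Since $r=1$, we get $e=0$, and the point $Z_y\cap\Delta$ varies with $y$. As $\Delta$ is elliptic, this point depends only on $\pi(y)$. The bundle is not trivial, because it has a section of self-intersection two. So it has at most two sections of self-intersection zero.

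It follows that for general $x\in\Delta$ the curve $Z_x$ contains a fibre. Numerically $Z_x\equiv\Delta+F$, so the rest of $Z_x$ is a section $\Delta'$ of self-intersection zero, which cannot depend on $x$. Thus $\phi(\Delta)$ and $\phi(\Delta')$ are orthogonal. Neither is a point, since both sections meet every $Z_y$ and the planes $\phi(y)^\perp$ have no common point. So they are lines $\ell$ and $\ell^\perp$. In signature $(3,1)$ these lines are different, and hence $\Delta\ne\Delta'$.

\smallskip
\emph{Step 3: type III does not occur.} Otherwise $\iota$ preserves each of $\Delta,\Delta'$, because their images differ. The class of $Z_y+\iota Z_y$ is constant, so $\iota$ acts on $\Gamma$ as $s\mapsto-s$ for a suitable origin. The complement of $\Delta\cup\Delta'$ is a $\C^*$-bundle. The quotient of the sections $Z_y$ and $\iota Z_y$ is therefore a rational function $u$ on $\Gamma$. For general $y$ it is nonconstant, has degree at most two, and satisfies $u(-s)=1/u(s)$.

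At the four points with $2s=0$ we have $u=\pm1$, and the value $-1$ is taken at most twice. So $Z_y$ and $\iota Z_y$ meet over one of these four points. This contradicts the last assertion of Proposition~\ref{prop:types}(III).

\smallskip
\emph{Step 4: the equation of $M$.} The immersion is of type II. Every ruling meets $\ell$ and $\ell^\perp$, and these lines are skew since $V$ is not a plane. We may assume that the form is indefinite on $\ell$ and positive on $\ell^\perp$. Both $\Delta\to\ell$ and $\Delta'\to\ell^\perp$ have degree two. Let $\delta,\delta'$ be the corresponding involutions of $\Gamma$. With a fibre coordinate $w$, we have
\[
\langle\phi,\phi\rangle=h(s,s)+|w|^2h'(s,s),
\]
where $h$ and $h'$ are kernels of signature $(1,1)$ and $(2,0)$. Since $\ell_s\perp\ell_{\sigma(s)}$, the zero divisor of $h$ consists of the graphs of $\sigma$ and $\delta\sigma$. That of $h'$ consists of the graphs of $\sigma$ and $\delta'\sigma$. These three maps are antiholomorphic involutions. By the signatures, $\sigma$ and $\delta'\sigma$ have no fixed points, while $\delta\sigma$ has some.

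A torus with a fixed point free antiholomorphic involution is rectangular. So we may assume that $\Gamma=\C/(\Z+i\tau\Z)$ and
\[
\sigma(s)=\bar s+\tfrac12+ic,\qquad\delta\sigma(s)=-\bar s,\qquad\delta'\sigma(s)=a+\tfrac{i\tau}2-\bar s,\qquad a,c\in\R .
\]
The zero divisor of a kernel of rank two determines the associated map to $\PP^1$ and the polarity of $\PP^1$. It therefore determines the kernel up to a factor $\pm v(s)\overline{v(t)}$. We absorb these factors into the lift of $\phi$ and into $w$, and we absorb a sign by $s\mapsto s+\frac12$. By \eqref{eq:add}, we obtain
\begin{equation}\label{eq:ell}
\langle\phi,\phi\rangle=\theta_2(s-\bar s-ic)\,\big(|w|^2\theta_4(s+\bar s-a)-\theta_1(s+\bar s)\big).
\end{equation}
The first factor is positive. In the coordinates $(2s,2\log w)$, the hypersurface $M$ is the tube over the graph of
\[
\varphi(x)=\log\frac{\theta_1(x)}{\theta_4(x-a)},\qquad0<x<1 .
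\]
Conversely, for all $\tau,a,c$, the expression \eqref{eq:ell} is a kernel of signature $(3,1)$ by \eqref{eq:add}. The hypersurface does not depend on $c$, but the zero divisor of the kernel determines $c$ modulo $\tau$. This gives the one-parameter family.

\smallskip
\emph{Step 5: the polynomial.} The function $p=\varphi'$ is elliptic of order two, with simple poles at $0$ and $a+i\tau/2$. It is real on the circles $\im x=0$ and $\im x=\tau/2$. Its critical points satisfy $2x\equiv a+i\tau/2$, so they lie on neither circle. Thus $p$ maps each circle bijectively onto $\R\PP^1$, and its four critical values are not real. Hence $(p')^2=P(p)$ for a positive quartic $P$ with simple roots.

Conversely, for such a $P$ the real elliptic curve $u^2=P(p)$ has two real components, and each contains one simple pole of $p$. As a function of $x=\int dp/u$, the function $p$ therefore has the above form, up to real affine changes of $x$ and $p$. These changes give affinely equivalent tubes.
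\end{proof}

\subsection{Kummer surfaces}

\begin{lemma}\label{lem:kummer}
Let $A$ be an abelian surface with an antiholomorphic group involution $\sigma$. Let $\Theta\subset A$ be a smooth curve of genus two with $\Theta=-\Theta=\sigma\Theta$. Then
\begin{equation}\label{eq:kummer}
\{x+\sigma y\in\Theta\}+\{x-\sigma y\in\Theta\}
\end{equation}
is the zero divisor of a Hermitian kernel of rank four. Its signature is $(3,1)$ if and only if $\sigma$ fixes none of the six Weierstrass points of $\Theta$.
\end{lemma}

\begin{proof}
The Weierstrass points are the two-torsion points on $\Theta$. Let $\theta$ be a theta function with divisor $\Theta$, and let $\kappa\colon A\to\PP^3$ be the Kummer map, given by $|2\Theta|$. By Riemann's addition formula \cite{BL},
\[
\theta(x+y)\theta(x-y)=b(\kappa(x),\kappa(y))
\]
for a nondegenerate bilinear form $b$. It is symmetric if $\theta$ is even, and skew if $\theta$ is odd. Choose coordinates with $\kappa\circ\sigma=\bar\kappa$. Then $b$ is real up to a factor, and \eqref{eq:kummer} is defined by the kernel $b(\kappa(x),\overline{\kappa(y)})$, multiplied by $i$ in the skew case.

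If $\theta$ is odd, the signature is $(2,2)$, and $0$ is a fixed Weierstrass point.

Let $\theta$ be even. The signature is $(3,1)$ if and only if conjugation exchanges the two rulings of the quadric $b=0$. In a suitable symplectic basis $\theta$ has characteristic zero. Then $b$ is the standard form in the second order theta functions $\vartheta_\varepsilon$, $\varepsilon\in(\Z/2)^2$. Translation by the half-period with characteristic $(m,n)$ acts by $\vartheta_\varepsilon\mapsto(-1)^{\varepsilon\cdot n}\vartheta_{\varepsilon+m}$, and this half-period lies on $\Theta$ exactly when $m\cdot n$ is odd.

These six matrices have square $-1$. Up to sign, they are the left and right multiplications by the quaternions $i,j,k$. So three Weierstrass points act trivially on the set of lines of one ruling, and the other three act trivially on the other ruling. Now $\sigma$ conjugates translation by a point to translation by its image. If $\sigma$ exchanges the rulings, it exchanges the two triples and fixes no Weierstrass point. Otherwise it preserves each triple and has a fixed point in it.
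\end{proof}

\begin{prop}\label{prop:r2}
If $r=2$, then $M$ is locally a tube $M_P$, where $P$ is a positive sextic with simple roots, and every immersion is a Kummer map. Conversely, every such tube has a two-parameter family of pairwise non-congruent immersions.
\end{prop}

\begin{proof}
Every immersion is of type III. Fix one of them. The Albanese image of $X$ is a surface, so $X$ has an effective canonical divisor $K_X$. By adjunction $K_X\cdot Z_y\le0$. Since $Z_y$ is nef, equality holds and $Z_y$ has genus two. By the index theorem no pluricanonical divisor moves, so $X$ has Kodaira dimension zero. Hence $X$ is a blow-up of an abelian surface $A$, and the exceptional curves miss a general $Z_y$.

On $A$, the $Z_y$ are translates of a principal polarization. The class of $Z_y+\iota Z_y$ is constant, so we can choose the origin with $\iota=-1$. The map sending $y$ to the translation vector is antiholomorphic and birational, hence affine. So
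\[
Z=\{x+\sigma y\in\Theta\},
\]
where $\Theta=Z_0$ and $\sigma$ is an antiholomorphic group automorphism. The translations preserving $Z$ are the pairs $(u,v)$ with $u+\sigma v=0$. The symmetry of $Z$ thus gives $\sigma^2=1$, and then $\sigma\Theta=\Theta$. Also $-\Theta=\iota Z_0=\Theta$. So $H$ is the divisor \eqref{eq:kummer} and $\phi$ is the Kummer map. By Lemma~\ref{lem:kummer}, $\sigma$ fixes no Weierstrass point.

Choose linear coordinates $(x_1,x_2)$ in which $\sigma$ is conjugation. Then $M$ is locally $\{x+\bar x\in\Theta\}$, a tube over a real arc of $\Theta$. The slope $p=dx_2/dx_1$ is the canonical map of $\Theta$. So $\Theta$ has a real equation $u^2=P(p)$ with $dx_1=dp/u$, and the arc satisfies $(\varphi'')^2=P(\varphi')$. There is no branch point in $\R\PP^1$. Hence $P$ is a positive sextic with simple roots.

Conversely, let $P$ be such a sextic. Let $C$ be the real curve $u^2=P(p)$, and let $A$ be its Jacobian, with real structure $\sigma$. Let $W_1,W_2,W_3$ be the Weierstrass points over the upper half-plane. The class $W_1+W_2-W_3$ is a theta characteristic. It is real, because $W_1+W_2+W_3$ is linearly equivalent to its conjugate. Translating $C$ by this class gives a curve $\Theta\subset A$ as in Lemma~\ref{lem:kummer}, and the kernel has signature $(3,1)$.

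Exactly four two-torsion points are fixed by $\sigma$, namely $0$ and the classes $W_j-\overline{W_j}$. So the fixed group of $\sigma$ is connected, and it equals $\{x+\sigma x:x\in A\}$. Hence $\{x+\sigma x\in\Theta\}$ is nonempty and locally equivalent to $M_P$, and the Kummer map sends it to $\Sp^5$. Translation by any $t$ with $\sigma t=-t$ preserves this hypersurface and moves the second component of \eqref{eq:kummer} by $2t$. This gives the two-parameter family.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first assertion follows from Propositions~\ref{prop:r0}, \ref{prop:r1} and~\ref{prop:r2}.

Next we check that the listed hypersurfaces are not spherical. The Segre curves of $M_P$ solve $2w''=\sqrt{P(w')}$. For a spherical hypersurface this equation is a point transform of $w''=0$, so its right-hand side is a polynomial in $w'$. That would make $P$ a square.

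If a section in (b) were spherical, then by the extension theorem its inclusion would be equivalent to one of the four maps of Faran \cite{Fa}:
\[
(z,w,0),\qquad(z,zw,w^2),\qquad(z^2,w^2,\sqrt2\,zw),\qquad(z^3,w^3,\sqrt3\,zw).
\]
Their images are a plane, two irreducible cubics, and the cone $z_3^2=2z_1z_2$. For this cone $J^2$ has the eigenvalues $1,1,1,0$, so there is no admissible subspace.

A positive quartic which is not a square has simple roots. So each tube in (a) is covered by Proposition~\ref{prop:r1}, by Proposition~\ref{prop:r2}, or by Lemma~\ref{lem:planes} together with Proposition~\ref{prop:r0}. It therefore has a continuum of immersions. A section in (b) has at least two immersions by Proposition~\ref{prop:r0}. Its inclusion has $d=2$, so it is of type I, and $r=0$. By Proposition~\ref{prop:r0} and Lemma~\ref{lem:planes}, there are exactly two classes unless the section is locally a tube in (a). By the extension theorem these counts hold at every point.
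\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:count}]
If the germ has at least two classes, apply Theorem~\ref{thm:main} to a small connected representative. At some nearby point there are then two classes or a continuum of them. By the extension theorem, the same holds at the base point.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[A continuum of immersions]
Let $M=\{|z+\bar w|=1\}$ be the tube over a circle. We have
\begin{gather*}
|z+\bar w|^2-1=|z|^2+|w|^2-\re(1-2zw),\\
(|z+\bar w|^2-1)(|z-\bar w|^2+1)=|z^2|^2+|w^2|^2-\re\big(2(zw-1)^2-1\big).
\end{gather*}
So the maps
\[
f=\big(z,\ w,\ i(1-2zw)\big),\qquad g=\big(z^2,\ w^2,\ i(2(zw-1)^2-1)\big)
\]
send $M$ into the Heisenberg model $\im w'=|z_1'|^2+|z_2'|^2$ of $\Sp^5$. The translation $(z,w)\mapsto(z+c,w-\bar c)$ preserves $M$ and changes the second factor above to $|z-\bar w+2c|^2+1$. Composing $g$ with these translations gives pairwise non-congruent immersions.

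The hypersurface $M$ is homogeneous and not spherical, so it has no umbilical points and its isotropy groups are finite \cite{CM}. Hence the germs of $g$ are not locally rigid in the sense of \cite{dSLR}. The genericity assumption in their theorem on hyperquadric targets therefore cannot be replaced by the assumption that the source is not spherical.
\end{example}

\begin{example}[Exactly two immersions]
Let
\[
M=\Sp^5\cap\{5z_1^2+5z_2^2+7z_3^2=1\}.
\]
The critical values of $|z|^2$ on the quadric are $1/5$ and $1/7$, so $M$ is a compact strictly pseudoconvex manifold. The eigenvalues of $J^2$ are $25,25,49,1$, and there is exactly one admissible subspace. Up to congruence, every germ of $M$ thus has exactly two immersions into $\Sp^5$. One is the inclusion. By \eqref{eq:square}, the other is
\[
(z_1,z_2,z_3)\mapsto\frac{\big(5(z_1^2-z_2^2),\ 10z_1z_2,\ 10z_3\big)}{7+z_3^2}.
\]
\end{example}

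\end{document}
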